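\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\om}{\omega}
\newcommand{\whp}{\textbf{whp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{A Short Proof of the Structure Theorem for\\ Randomly Generated Intersecting Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grow an intersecting $r$-uniform hypergraph on $[n]$ by adding random edges
for as long as possible. For $n^{1/3}\ll r\ll n^{5/12}$, Bohman, Frieze,
Martin, Ruszink\'o and Smyth proved that the outcome is \whp\footnote{We write
\whp\ (with high probability) for ``with probability tending to $1$ as
$n\to\infty$''.} a simple hypergraph $\cS$ with about $r/n^{1/3}$ edges,
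together with all the $r$-sets through one further vertex that meet every edge
of $\cS$. We give a short, self-contained proof of their theorem in its full
range. One product inequality controls the process until some vertex has
degree six, and one union bound over a random ordering controls everything
after that.
\end{abstract}

\section{Introduction}

A natural way to produce a maximal structure with a given property is to add
random elements one at a time, subject to keeping the property. The
triangle-free process studied by Erd\H{o}s, Suen and Winkler \cite{ESW} is a
well-known example. This note concerns the corresponding process for
intersecting hypergraphs.

Our \textbf{hypergraphs} are families of $r$-subsets of $[n]$, called
\textbf{edges}. A hypergraph is \textbf{intersecting} if any two edges share at
least one vertex, and \textbf{simple} if any two edges share at most one. The
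\textbf{degree} $\deg(x)$ counts the edges through the vertex $x$. By the
Erd\H{o}s--Ko--Rado theorem \cite{EKR}, for $r<n/2$ an intersecting hypergraph
has at most $\binom{n-1}{r-1}$ edges, with equality only for the family of all
$r$-sets through a vertex. Bohman, Cooper, Frieze, Martin and Ruszink\'o
\cite{BCFMR} asked when this bound is reached by the following process.

\medskip
\noindent\textsc{the intersecting process}\\
Start with no edges. Once $\cH_t=\{E_1,\ldots,E_t\}$ has been built, call an
$r$-set \textbf{available} if it meets each of $E_1,\ldots,E_t$ and is not one
of them. Let $E_{t+1}$ be a uniformly random available set. When no set is
available, stop and call the result $\cH$.
\medskip

Their answer, which we quote only for context, is as follows.

\begin{theorem}[\cite{BCFMR}]
Let $r<n/2$ and $r/n^{1/3}\to c\in[0,\infty]$. Then the probability that
$|\cH|=\binom{n-1}{r-1}$ tends to $1/(1+c^3)$.
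\end{theorem}

The other outcomes for $r=\Theta(n^{1/3})$ were investigated by Patk\'os
\cite{Pat} and by Bennett, Frieze, Newman and Pegden \cite{BFNP}. Above this
threshold, Bohman, Frieze, Martin, Ruszink\'o and Smyth \cite{BFMRS} described
$\cH$ exactly. Let $t_k$ be the first time $t$ at which $\cH_t$ has a vertex of
degree $k$.

\begin{theorem}[\cite{BFMRS}]\label{main}
Let $\om=\om(n)\to\infty$ and $\om n^{1/3}\le r\le n^{5/12}/\om$. Then the
following hold.
\begin{enumerate}
\item For each fixed $c>0$, $\Pr(t_4\ge cr/n^{1/3})\to e^{-c^3/6}$. That is,
$nt_4^3/(6r^3)$ is asymptotically exponential with mean $1$.
\item $\cH_{t_4}$ is \whp\ simple.
\item In $\cH_{t_4}$, \whp\ one vertex $v$ has degree $4$ and all other
vertices have degree at most $2$.
\item Let $\cS$ consist of the $m=t_4-4$ edges of $\cH_{t_4}$ that avoid $v$,
and let $\cT$ consist of all $r$-sets that contain $v$ and meet every edge of
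$\cS$. Then \whp\ $\cH=\cS\cup\cT$.
\end{enumerate}
Moreover, \whp,
\begin{align}
|\cH|-m=|\cT|&=\sum_{i=0}^{m}(-1)^i\binom{m}{i}
   \binom{n-1-ri+\binom i2}{r-1},\label{exact}\\
|\cH|&=(1+o(1))\left(\frac{r^2}{n}\right)^{m}\binom{n-1}{r-1}.\label{approx}
\end{align}
\end{theorem}

The edges of $\cS$ necessarily remain in $\cH$. They are included in the
abstract of \cite{BFMRS} but left out of the printed versions of part 4 and
\eqref{exact}, and we have restored them.

Our purpose is to prove Theorem~\ref{main} more simply. The original proof
classifies the possible next edges by auxiliary graphs and bipartite graphs,
estimates sums over both, and bounds each undesirable kind of step. It then
follows $v$ to an unbounded degree, and the process through a superpolynomial
number of further steps. We make two changes.

First, we give each vertex of degree at least two a weight, and bound the
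number of available sets by a product over these vertices
(Section~\ref{s:lemma}). This gives \emph{lower} bounds on the probabilities of
the desirable steps. The resulting lower bounds for whole trajectories add up
to $1-o(1)$, so no undesirable step has to be examined
(Sections~\ref{s:three} and~\ref{s:six}). Second, as soon as $v$ has degree
six we generate the rest of the process from a random ordering. A union bound
then shows that no further edge avoids $v$ (Section~\ref{s:finish}).

Several ingredients are due to others. The division of the process at $t_3$
and $t_4$ comes from \cite{BFMRS}. Counting new edges according to the
vertices of degree at least two that they contain is done in \cite{BFMRS} and,
in a form close to ours, in \cite[Section 2.1]{BFNP} for $r=\Theta(n^{1/3})$.
Our estimate \eqref{kill} is a variant of one in \cite[Section 2.4]{BFMRS}. The
random-order description of a greedy process is standard (see, e.g.,
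\cite{KMMS}), and we use it as in the probabilistic proof of the Caro--Wei
bound \cite{AS}. No result from these works is assumed below.

\section{Proof of Theorem~\ref{main}}

Throughout, $n$ is large and
\[
N=\binom nr,\qquad p=\frac rn,\qquad q=\frac{r^2}{n},\qquad
L=\frac{r}{n^{1/3}},\qquad M=\om^{1/4}L .
\]
Here $L$ is the time scale, and we take individual steps only at times
$t\le M$. The hypothesis on $r$ gives
\begin{equation}\label{range}
L\ge\om,\qquad L^2q\le\om^{-4},\qquad nq^6\le\om^{-12}.
\end{equation}
In particular $M^2q=o(1)$. Also $M\le L^3=rq$, so $t^2/r\le tq=o(1)$ for
$t\le M$. Finally, define the weights $w_d=pq^{-d}$. They increase with $d$,
and by \eqref{range},
\begin{equation}\label{weights}
w_2=\frac1{L^3},\qquad w_3=\frac{1}{L^3q}\ge\frac{\om^4}{L},\qquad
w_4=\frac{L}{(L^2q)^2}\to\infty .
\end{equation}

\subsection{A counting lemma}\label{s:lemma}

We need two elementary estimates. A given $j$-set lies in at most $p^jN$ of the
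$r$-sets. In the other direction, for $1\le t\le M$ and $0\le j\le t$,
\begin{equation}\label{binom}
\binom{n-(t+1)r}{r-j}\ge(1-4tq)\,p^jN .
\end{equation}
Indeed, the left side divided by $N$ is at least
\[
\frac{(r-t)^j\,(n-(t+2)r)^{r-j}}{n^r}\ge p^j\left(1-\frac{t^2}{r}-(t+2)q\right).
\]

Suppose that $\cH_t$ is simple. Let $X$ be its set of vertices of degree at
least two, and let $P_i=E_i\setminus X$. Then $|X|\le\binom t2$, the sets $P_i$
are pairwise disjoint, and $r-t\le|P_i|\le r$. For $S\subseteq X$ put
\[
w(S)=\prod_{x\in S}w_{\deg(x)},\qquad
Z=\sum_{S\subseteq X}w(S)=\prod_{x\in X}\bigl(1+w_{\deg(x)}\bigr).
\]
Call an $r$-set $E$ an \textbf{$S$-extension} if $E\cap X=S$ and $E$ meets each
edge of $\cH_t$ in exactly one vertex. If $E_{t+1}$ is an $S$-extension, we say
that the process takes an \textbf{$S$-step}. Such a step keeps the hypergraph
simple and raises the degree of each vertex of $S$ by one. It changes no other
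degree in $X$, and leaves all degrees outside $X$ at most two.

\begin{lemma}\label{count}
Let $\cH_t$ be simple, with $1\le t\le M$, and let $S\subseteq X$.
\begin{description}
\item[(a)] At most $w(S)q^tN$ of the $r$-sets $E$ meet every edge of $\cH_t$
and have $E\cap X=S$.
\item[(b)] If $|S|\le1$, there are at least $(1-5tq)w(S)q^tN$ $S$-extensions.
\item[(c)] If $|S|\le1$, then given $\cH_t$, the next step is an $S$-step with
probability at least $(1-5tq)w(S)/Z$.
\end{description}
\end{lemma}

\begin{proof}
Let $k$ be the number of edges disjoint from $S$. Then
$k\ge t-\sum_{x\in S}\deg(x)$. Since $rp=q<1$,
\[
r^kp^{|S|+k}=p^{|S|}q^k\le w(S)q^t,
\]
with equality if $|S|\le1$.

A set counted in (a) contains $S$, and contains a vertex of $P_i$ for each of
the $k$ edges $E_i$ disjoint from $S$. There are at most $r^k$ ways to select
these vertices. Each selection, together with $S$, lies in at most
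$p^{|S|+k}N$ of the $r$-sets. This proves (a).

For (b), take $S$, one vertex from each of these $k$ sets $P_i$, and $r-|S|-k$
vertices outside $E_1\cup\dots\cup E_t$. The result is an $S$-extension. As
$|S|+k\le t$, \eqref{binom} shows that the number of choices is at least
\[
(r-t)^k(1-4tq)\,p^{|S|+k}N\ge(1-5tq)\,r^kp^{|S|+k}N .
\]

For (c), every $S$-extension is available, and summing (a) over all subsets of
$X$ shows that at most $Zq^tN$ sets are available.
\end{proof}

\subsection{The first vertex of degree three}\label{s:three}

For $d\ge3$, say that $\cH_t$ has \textbf{type $d$} if it is simple, one vertex
(its \textbf{centre}) has degree $d$, and all other vertices have degree at
most two.

Put $a_t=\binom t3/L^3$. As long as only $\emptyset$-steps have been taken,
$\cH_t$ is simple and $X$ consists of exactly $\binom t2$ vertices, all of
degree two. In that case
\[
\sum_{x\in X}w(\{x\})=\binom t2L^{-3}=a_{t+1}-a_t,\qquad Z\le e^{a_{t+1}-a_t}.
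\]
If, starting from $\cH_1$, we take $t-1$ $\emptyset$-steps and then an
$\{x\}$-step for some $x\in X$, then $t_3=t+1$ and $\cH_{t_3}$ has type $3$.
Multiplying the bounds of Lemma~\ref{count}(c), we get, for $1\le t\le M$,
\[
\Pr(t_3=t+1\text{ and }\cH_{t_3}\text{ has type }3)
\ge(1-5M^2q)\,(a_{t+1}-a_t)\,e^{-a_{t+1}} .
\]
For $t=O(L)$ we have $a_t=(t/L)^3/6+O(1/L)$ and $a_{t+1}-a_t=O(1/L)$. Summing
over $t$ therefore gives a Riemann sum for $\int e^{-x}\,dx$, and for fixed
$0\le\alpha<\beta$,
\[
\Pr(\alpha L\le t_3<\beta L\text{ and }\cH_{t_3}\text{ has type }3)
\ge e^{-\alpha^3/6}-e^{-\beta^3/6}-o(1).
\]
Apply this with $(\alpha,\beta)=(0,c)$, and then with $\alpha=c$ and $\beta$
arbitrarily large. The two events are disjoint, and the two lower bounds have
sum arbitrarily close to $1$. This establishes the following.

\begin{claim}\label{c:three}
$\cH_{t_3}$ \whp\ has type $3$, and $\Pr(t_3\ge cL)\to e^{-c^3/6}$ for every
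fixed $c>0$. In particular, \whp\ $4\le t_3\le M/2$.
\end{claim}

\subsection{From $t_3$ to $t_6$}\label{s:six}

Suppose that $\cH_t$ has type $d$ and centre $v$, with $t\le M$. Then
$Z=(1+w_d)Z'$, where
\begin{equation}\label{Zprime}
Z'=\sum_{S\subseteq X\setminus\{v\}}w(S)=(1+L^{-3})^{|X|-1}
\le e^{M^2/L^3}=1+o(1).
\end{equation}
Let $\delta=2\sqrt{\om}/L$. By \eqref{range}, $5Mq+M^2/L^3\le\delta=o(1)$, so
Lemma~\ref{count}(c) gives
\begin{equation}\label{step}
\Pr(\emptyset\text{-step}\mid\cH_t)\ge\frac{1-\delta}{1+w_d},\qquad
\Pr(\{v\}\text{-step}\mid\cH_t)\ge\frac{(1-\delta)w_d}{1+w_d}.
\end{equation}
The first kind of step keeps the type $d$, and the second raises it to $d+1$.

Condition on an $\cH_{t_3}$ of type $3$ with $t_3\le M/2$, and let
$s=\lceil L/\om\rceil$. Then $s+2\le M/2$ and $s\delta\le4/\sqrt{\om}$, while
$sw_3\ge\om^3$ by \eqref{weights}. By \eqref{step}, the probability that we
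next take fewer than $s$ $\emptyset$-steps and then a $\{v\}$-step is at least
\[
(1-\delta)^s\sum_{i=0}^{s-1}\frac{w_3}{(1+w_3)^{i+1}}
=(1-\delta)^s\bigl(1-(1+w_3)^{-s}\bigr)
\ge1-s\delta-\frac1{sw_3}=1-o(1).
\]
Since $w_5\ge w_4\to\infty$, \eqref{step} also shows that the two steps after
that are \whp\ $\{v\}$-steps. We record the outcome.

\begin{claim}\label{c:six}
With high probability, $t_3<t_4\le t_3+s$ and $7\le t_6=t_4+2\le M$, and
$\cH_{t_4}$ and $\cH_{t_6}$ have types $4$ and $6$ with the same centre $v$.
\end{claim}

As $s=o(L)$, Claims~\ref{c:three} and~\ref{c:six} prove parts 1--3 of
Theorem~\ref{main}.

\subsection{Completing the proof}\label{s:finish}

Condition on a history up to time $t=t_6$ that satisfies Claim~\ref{c:six}.
Then $m=t-6\ge1$, and the edges of $\cH_t$ that avoid $v$ are exactly those of
$\cS$. Relabel so that $\cS=\{E_1,\ldots,E_m\}$. The sets available at time $t$
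are the members of $\cT\setminus\cH_t$, together with a family $\cB$ of sets
that avoid $v$.

Sum Lemma~\ref{count}(a) separately over the sets $S$ that avoid $v$ and those
that contain $v$, and apply Lemma~\ref{count}(b) to $S=\{v\}$. With
\eqref{Zprime}, this gives
\begin{equation}\label{sizes}
|\cB|\le(1+o(1))\,q^{m+6}N,\qquad
|\cT|=(1+o(1))\,w_6q^tN=(1+o(1))\,pq^mN .
\end{equation}

For $F\in\cB$, let $D(F)$ be the number of members of $\cT$ disjoint from $F$.
All of these are available at time $t$, because $F$ meets every edge of
$\cH_t$. We show that
\begin{equation}\label{kill}
D(F)\ge\frac{q^mN}{8n}.
\end{equation}
Let $b_i=|F\cap P_i|$ for $i\le m$, and suppose without loss of generality that
$b_1$ is the largest. As $\sum b_i\le r$, we have $b_i\le r/2$ for $i\ge2$.
Since $F\ne E_1$, we can fix $y\in E_1\setminus F$. Now take $v$, $y$, one
vertex from each of $P_2\setminus F,\ldots,P_m\setminus F$, and $r-m-1$
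vertices outside $F\cup E_1\cup\dots\cup E_t$. Distinct choices give distinct
members of $\cT$ disjoint from $F$. Using $1-x\ge e^{-2x}$ for $0\le x\le3/4$,
we have
\[
\prod_{i=2}^m|P_i\setminus F|\ge r^{m-1}\prod_{i=2}^m\left(1-\frac{t+b_i}{r}\right)
\ge r^{m-1}e^{-2-2t^2/r}.
\]
So by \eqref{binom},
$D(F)\ge(e^{-2}-o(1))\,r^{m-1}p^{m+1}N=(e^{-2}-o(1))\,q^mN/n$, which
gives \eqref{kill}.

To generate the rest of the process, list the sets available at time $t$ in a
uniformly random order. Go down the list, accepting each set that meets all
those accepted before it. This has the correct distribution: after any
acceptance, the sets still available all lie further down the list, and each is
equally likely to be the first of them.

Suppose that some member of $\cB$ is accepted, and let $F$ be the first. Every
set accepted before $F$ contains $v$, so every member of $\cT$ listed before
$F$ was accepted. Hence $F$ precedes all the $D(F)$ members of $\cT$ disjoint
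from it. For a given $F$, this has probability $1/(D(F)+1)$. By \eqref{sizes},
\eqref{kill} and \eqref{range},
\[
\Pr(\text{some member of $\cB$ is accepted})
\le\sum_{F\in\cB}\frac1{D(F)+1}\le 9nq^6=o(1).
\]
If no member of $\cB$ is accepted, then every listed member of $\cT$ is, and
$\cH=\cS\cup\cT$. This proves part 4.

It remains to count. Any two edges of $\cS$ share exactly one vertex, and no
three share a vertex. So any $i$ of them cover $ri-\binom i2$ vertices, none of
which is $v$, and inclusion--exclusion gives \eqref{exact}. Finally,
$q\ge p$, $N\ge p^{-r}$ and $r\ge m+2$ imply $pq^mN\ge n/r\gg m$. Since
$pN=\binom{n-1}{r-1}$, \eqref{approx} follows from \eqref{sizes}.\qed

\section{Remarks}

The bound on $Z$ takes the place of both the graph and the grid functionals of
\cite{BFMRS}. It overcounts the sets $S$ in which two vertices lie in a common
edge. This costs nothing in the limit, since the degree-two vertices have total
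weight $o(1)$ up to time $M$.

The upper bound on $r$ enters in three ways. It makes the accumulated error
$M^2q$ of Section~\ref{s:three} small, it makes the waiting time $1/w_3$ of
Section~\ref{s:six} small compared with $L$, and it makes $nq^6$ small in
Section~\ref{s:finish}. Run from a centre of fixed degree $d$, the last
argument gives a failure probability $O(nq^d)$. We stopped at $d=6$ because
this is the least value for which the bound tends to zero throughout the range
of Theorem~\ref{main}.

\end{document}
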